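\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}
\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\G{{\mathbb G}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\cB{{\mathcal B}}
\def\fn{{\mathfrak n}}
\def\fh{{\mathfrak h}}
\def\fp{{\mathfrak p}}
\def\ue{{\underline e}}

\begin{document}

\title[The push-forward theorem and its limits]{The push-forward theorem for Schubert cells of quiver Grassmannians and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

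\begin{abstract}
Lorscheid's push-forward theorem compares the Schubert cells of two quiver Grassmannians under a combinatorial Hypothesis (H). We replace (H), and all assumptions on trees, by the surjectivity of one linear map, which is automatic for rigid push-forwards. For strictly ordered push-forwards of forests, we find a necessary and sufficient condition for all Schubert cells, in all ranks, to be smooth. The cells are then stably affine, and they are affine spaces in the graded case. Finally, we exhibit a quiver Grassmannian of an exceptional representation that has no Schubert decomposition into affine spaces for any ordered basis. This answers a question of Lorscheid in the negative.
\end{abstract}

\maketitle

\begin{footnotesize}\tableofcontents\end{footnotesize}

\section*{Introduction}

The Caldero--Chapoton formula \cite{CC} expresses cluster variables through Euler characteristics of quiver Grassmannians, and it started a search for decompositions of these varieties into affine spaces. The most explicit candidates are the Schubert decompositions attached to ordered bases, which were proposed by Caldero and Reineke \cite{CR} and developed by Lorscheid \cite{L14}.

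The main result of \cite{L14}, Theorem 4.2, concerns a tree extension $T$ of a quiver $S$, a $T$-module $M$ with identity matrices outside $S$, and a strictly ordered morphism $F:T\to Q$. It describes a Schubert cell of $F_\ast M$ as the product of a Schubert cell of $F_\ast M_S$ with an affine space. Its Hypothesis (H) serves to solve the defining equations one at a time, in an order prescribed by a particular function $\Psi$. Remark 4.7 of \cite{L14} asks for a representation theoretic understanding of such results, and specifically whether every exceptional indecomposable module has an ordered basis whose Schubert cells are all affine spaces or empty.

In \cite{L15}, Lorscheid extends the elimination along $\Psi$ to ramified tree modules. Lorscheid and Weist \cite{LW1,LW2} obtain Schubert decompositions into affine spaces for the indecomposable modules of types $A$, $D$ and $\widetilde D$. Cell decompositions were constructed with torus actions and exact sequences by Rupel and Weist \cite{RW} for exceptional modules of generalized Kronecker quivers, by Cerulli Irelli, Esposito, Franzen and Reineke \cite{CEFR} for Dynkin quivers and for indecomposable modules of affine quivers, and by Lanini and P\"utz \cite{LP} for nilpotent modules of oriented cycles. It is conjectured that all quiver Grassmannians of rigid modules have some cell decomposition, see \cite{CI}. To our knowledge, no exact criterion was available in the setting of the push-forward theorem, and the question of \cite{L14} was open.

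\subsection*{Results}
Call a scheme $C$ \emph{stably affine} if $C\times\A^m$ is an affine space for some $m$. Let $F:T\to Q$ be strictly ordered.

\begin{enumerate}
\item Let $T$ be any quiver and $M$ any $T$-module. Our Hypothesis (E) asks that the linear part $\partial$ of the defining equations be surjective. Under (E), the push-forward theorem holds after multiplication with an affine space, also for all ramified modules with the same leading terms. If $F$ is graded, the comparison map is itself a tower of vector bundles (Theorem \ref{thm: main}). Hypothesis (E) is necessary for this statement (Proposition \ref{prop: sharp}), and it holds for every strict order if $F_\ast M$ is rigid (Corollary \ref{cor: rigid}). We recover the theorem of \cite{L14} in Section \ref{subsection: comparison}.

\item Let $T$ be a forest and $M_r$ the $T$-module with $k^r$ at each vertex and identity matrices. All Schubert cells of all $F_\ast M_r$ are stably affine or empty \emph{if and only if} a combinatorial Hypothesis (Z) holds. If (Z) fails, then $F_\ast M_3$ has a singular cell. For graded $F$, and in particular for every $F$ if $Q$ is a tree, (Z) is equivalent to all these cells being affine spaces or empty (Theorem \ref{thm: forests}). Hypothesis (Z) can hold when (H) fails for every order.

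\item There is an exceptional indecomposable module $M$ of a tree with nine vertices, and a dimension vector $\ue$, such that every Schubert decomposition of the sixfold $\Gr_\ue(M)$ has a non-empty cell that is not stably affine (Theorem \ref{thm: counterexample}). Thus the question of \cite{L14} has a negative answer, even if the basis may depend on $\ue$.
\end{enumerate}

\subsection*{Content overview}
Section \ref{section: background} fixes notation. Sections \ref{section: push-forwards}, \ref{section: forests} and \ref{section: counterexample} prove the three results in turn. Section \ref{section: cohomology} computes Betti numbers.

\subsection*{Remark}
Pairs, triples and their equations come from \cite{L14}, and part (2) of Theorem \ref{thm: main} is a block version of the elimination used there. In the graded rigid case, that part is close to the torus argument of \cite{RW}. The use of a unipotent group acting transitively on an affine space is borrowed from the theory of Hessenberg varieties \cite{DLP,Tym}, and the reduction of matrices entry by entry follows Belitskii's algorithm, see \cite{Ser}. The graph $\Gamma$ of Section \ref{section: forests} is related to Crawley-Boevey's graph maps \cite{CB} and to the Schubert systems of \cite{LW1}.

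Two matters remain open. First, we do not know whether ``stably'' can be dropped for all non-graded $F$. This does not affect cohomology, but it is not a formality, since cancellation fails for affine spaces \cite{Gupta,OAI}. Second, Theorem \ref{thm: counterexample} concerns Schubert decompositions only and does not decide the conjecture on arbitrary cell decompositions.

\section{Background}
\label{section: background}

Let $k$ be a commutative ring. We regard free $k$-modules of finite rank as affine spaces, and we compute with points over arbitrary $k$-algebras. Let $N$ be a $Q$-module with ordered basis $\cB=\coprod_{v\in Q_0}\cB_v$. For tuples of matrices $g=(g_v)_{v\in Q_0}$ and $X=(X_a)_{a\in Q_1}$, we write $gX=(g_{t(a)}X_a)$ and $Xg=(X_ag_{s(a)})$. For a path $\omega$ with consecutive arrows $a_0,\dotsc,a_m$, we put $X_\omega=X_{a_m}\dotsb X_{a_0}$.

Fix $\beta\subset\cB$, and let $V_\beta$ be its span. Let $\pr$ be the projection that keeps the entries of a matrix with row outside $\beta$ and column in $\beta$, and replaces all other entries by $0$. Let $W$ be the module of strictly upper triangular tuples $w=(w_v)$ with $\pr(w)=w$. The product of two elements of $W$ is zero. The map $w\mapsto(1+w)V_\beta$ identifies $W$ with a Schubert cell in a product of Grassmannians, and the \emph{Schubert cell} of $N$ is the closed subscheme
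\[
 C_\beta^N \ = \ \bigl\{\, w\in W \ \big|\ \pr\bigl((1-w)N(1+w)\bigr)=0 \,\bigr\},
\]
cf.\ \cite[Sections 2.2 and 4.1]{L14}. The cells with $\#(\beta\cap\cB_v)=e_v$ form the \emph{Schubert decomposition} of $\Gr_\ue(N)$.

If we reverse all arrows and all orders, transpose all matrices and replace $\beta$ by its complement, then $w\mapsto-w^{T}$ identifies the two cells. We refer to this as \emph{duality}. Note also that a stably affine scheme is smooth, being a retract of an affine space.

\section{Push-forwards}
\label{section: push-forwards}

Let $F:T\to Q$ be a morphism of quivers with a linear order on each vertex fibre. We assume throughout that $F$ is \emph{strictly ordered}: any two distinct arrows with the same image can be labelled $\alpha,\alpha'$ such that $s(\alpha)<s(\alpha')$ and $t(\alpha)<t(\alpha')$. Let $M$ be a $T$-module with an ordered basis of each $M_p$. Its push-forward $N=F_\ast M$ has $N_v=\bigoplus_{F(p)=v}M_p$, and $N_a$ has the blocks $M_\alpha$ with $F(\alpha)=a$. We order the basis of $N_v$ first by $p$ and then within $M_p$.

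We call $F$ \emph{graded} if there is a function $\deg:T_0\to\Z$ that increases strictly along each fibre and for which $\deg t(\alpha)-\deg s(\alpha)$ is a constant $c_a$ depending only on $a=F(\alpha)$. This always holds if $Q$ is a forest: start with one fibre, transport degrees along the arrows, interpolate by rational numbers and clear denominators. It also holds if the sources and the targets of the arrows over each $a$ form intervals; then the position within the fibre is a degree.

\subsection{Pairs and triples}

A \emph{pair} is a tuple $(p,p')$ with $F(p)=F(p')$ and $p<p'$. A \emph{position} is a tuple $\tau=(a,t,s)$ with $a\in Q_1$, $F(t)=t(a)$ and $F(s)=s(a)$. Its \emph{range} is
\[
 A(\tau) \ = \ \{\, \alpha\in F^{-1}(a) \mid t\leq t(\alpha)\text{ and }s(\alpha)\leq s \,\}.
\]
We call $\tau$ a \emph{corner} if there is an arrow $s\to t$ over $a$. In that case, $A(\tau)$ consists of this arrow alone. A \emph{triple} is a position with non-empty range that is not a corner.

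A triple $\tau=(a,t,s)$ has two ends. If there is an arrow $\alpha:s'\to t$ over $a$, then $s'<s$, and the pair $(s',s)$ is the \emph{source end} of $\tau$. If there is an arrow $\alpha':s\to t'$ over $a$, then $t<t'$, and $(t,t')$ is the \emph{target end}. If the respective arrow does not exist, we call that end \emph{loose}.

Let $S\subset T$ be a subquiver, possibly empty, such that $S_0$ meets every fibre in an initial segment. A pair $(p,p')$ is \emph{new} if $p'\notin S_0$. A triple $\tau=(a,t,s)$ is \emph{new} if $s\notin S_0$ or $A(\tau)\not\subset S_1$. All other pairs and triples are \emph{old}. Define the modules of block matrices
\[
 \fn=\bigoplus_{(p,p')\text{ new}}\Hom(M_{p'},M_p) \qquad\text{and}\qquad \fh=\bigoplus_{(a,t,s)\text{ new}}\Hom(M_s,M_t).
\]

\begin{lemma}\label{lemma: bimodule}
Let $\fp$ be the algebra of block upper triangular tuples. Then $\fn$ is a nilpotent ideal of $\fp$, the module $\fh$ is a $\fp$-bimodule, and $N\fn+\fn N\subset\fh$.
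\end{lemma}

\begin{proof}
Multiplication by $\fp$ lowers row indices or raises column indices. This preserves new pairs. It enlarges ranges and cannot turn a triple into a corner, so it preserves new triples. A block of $N\fn$ lies at a position $(a,t(\alpha),s)$ with $s(\alpha)<s\notin S_0$. A block of $\fn N$ lies at a position $(a,t,s(\alpha))$ with $t<t(\alpha)\notin S_0$. Both are new triples.
\end{proof}

Hence the group $G=1+\fn$ acts by conjugation on the affine space $N+\fh$, and we have a linear map
\[
 \partial:\fn\longrightarrow\fh, \qquad \partial n=Nn-nN, \qquad (\partial n)_{(a,t,s)}=M_\alpha n_{s',s}-n_{t,t'}M_{\alpha'},
\]
where a loose end contributes $0$.

\subsection{Defining equations}

The cell $C_\beta^N$ is defined by the equations
\begin{equation}\tag*{$E(\tau)$}
 \sum_{\alpha\in A(\tau)}\pr\bigl((1-w)_{t,t(\alpha)}\,M_\alpha\,(1+w)_{s(\alpha),s}\bigr) \ = \ 0,
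\end{equation}
where $\tau=(a,t,s)$ runs through all corners and triples. Write $W=W'\oplus\pr(\fn)$, where $W'$ consists of the diagonal blocks and the blocks of old pairs. The equations of corners and old triples involve only $W'$. Let $Y_\beta\subset W'$ be the subscheme that they define. Projection to $W'$ gives a morphism
\[
 \Phi:\ C_\beta^N\longrightarrow Y_\beta .
\]
The corner equations define $C^M_\beta$. In particular, $Y_\beta=C_\beta^M$ if $S$ is empty. For general $S$, consider the condition
\begin{itemize}
\item[(R)] if $\alpha\notin S_1$ and $s(\alpha)\in S_0$, then $F(\alpha)\notin F(S_1)$.
\end{itemize}
Under (R), the old triples are exactly the triples of $F|_S$, with the same ranges. Thus (R) implies
\begin{equation}\label{eq: base}
 Y_\beta \ = \ C_{\beta_S}^{F_\ast M_S}\times_{C_{\beta_S}^{M_S}}C_\beta^M,
\end{equation}
where $M_S$ and $\beta_S$ denote the restrictions to $S$.

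The following lemma will replace the elimination of variables. Let $K=1+\ker\partial$ be the stabilizer of $N$ in $G$. Let $G_\beta$ be the stabilizer of $V_\beta$ in $G$, which is an affine space of dimension $\rk\fn-\rk\pr(\fn)$.

\begin{lemma}\label{lemma: exchange}
Let $O\subset N+\fh$ be a closed subscheme that contains $g^{-1}Ng$ for all points $g$ of $G$. Suppose that there is a morphism $\gamma:O\to G$ with $\gamma(X)X\gamma(X)^{-1}=N$. Put
\[
 O_\beta=\bigl\{\,(y,X)\in Y_\beta\times O \ \big|\ \pr\bigl((1-y)X(1+y)\bigr)=0\,\bigr\}.
\]
Then $G\simeq K\times O$, and $C_\beta^N\times G_\beta\simeq K\times O_\beta$ over $Y_\beta$. Consequently,
\[
 C_\beta^N\times G_\beta\times O \ \simeq \ G\times O_\beta \qquad\text{over }Y_\beta.
\]
\end{lemma}

\begin{proof}
The map $g\mapsto(g\gamma(X)^{-1},X)$ with $X=g^{-1}Ng$ is an isomorphism $G\to K\times O$, with inverse $(\kappa,X)\mapsto\kappa\gamma(X)$.

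Let $\widetilde C$ be the scheme of all $(y,u)$ with $y\in Y_\beta$ and $u\in 1+y+\fn$ such that $uV_\beta$ is a submodule of $N$. Every $u\in1+y+\fn$ factors uniquely as $(1+w)g'$ with $w\in y+\pr(\fn)$ and $g'\in G_\beta$. Indeed, in terms of the blocks given by $\beta$ and its complement $\beta^c$, we have $w=u_{\beta^c,\beta}\,u_{\beta,\beta}^{-1}$. Thus $\widetilde C\simeq C_\beta^N\times G_\beta$.

On the other hand, we can write $u=g(1+y)$ with $g\in G$. Then $uV_\beta$ is a submodule of $N$ if and only if $(y,g^{-1}Ng)\in O_\beta$. Thus $\widetilde C\simeq K\times O_\beta$.
\end{proof}

\subsection{The main theorem}

\subsection*{Hypothesis (E)} The map $\partial:\fn\to\fh$ is surjective.

\medskip
An \emph{elimination order} is a function $\psi$ from the new pairs and new triples to a linearly ordered set with the following properties.
\begin{itemize}
\item[(a)] If a new pair $\pi$ is an end of a new triple $\tau$, then $\psi(\pi)\leq\psi(\tau)$.
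\item[(b)] Let $\tau=(a,t,s)$ be new and $\alpha\in A(\tau)$ with $t<t(\alpha)$ and $s(\alpha)<s$. Then each of the pairs $(t,t(\alpha))$ and $(s(\alpha),s)$ is old or has a smaller value than $\tau$.
\item[(c)] For every value $\lambda$, the component $\partial_\lambda:\fn_\lambda\to\fh_\lambda$ of $\partial$ between the summands of value $\lambda$ is surjective.
\end{itemize}
By (a) and (c), the existence of an elimination order implies (E).

\begin{thm}\label{thm: main}
Assume Hypothesis (E), and let $\beta\subset\cB$.
\begin{enumerate}
\item The cell $C_\beta^{F_\ast M}$ is empty if and only if $Y_\beta$ is empty. Otherwise, there are an $m\geq0$ and an isomorphism
\[
 C_\beta^{F_\ast M}\times\A^m \ \simeq \ Y_\beta\times\A^{m+d_\beta}
\]
over $Y_\beta$, where $d_\beta=\rk\pr(\fn)-\rk\pr(\fh)$.
\item If $F$ is graded, or if there is an elimination order, then $\Phi$ is a composition of vector bundles. If moreover $k$ is a field and $Y_\beta$ is an affine space, then $C_\beta^{F_\ast M}$ is an affine space.
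\item For every $N'\in N+\fh$, we have $C_\beta^{N'}\simeq C_\beta^N$ over $W'$. Thus (1) and (2) hold for $N'$ as well.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\fh$ is free, $\partial$ has a linear section $\sigma$. For $h\in\fh$ and $g=1+\sigma(h)$, we have $gN=Ng-h$, and therefore
\[
 g(N+h)g^{-1} \ = \ N+\sigma(h)\,h\,g^{-1}.
\]
After $j$ repetitions of this step, the remainder lies in $\fn^j\fh$, which vanishes for large $j$. The product of the conjugating elements is a morphism $\gamma:N+\fh\to G$ as in Lemma \ref{lemma: exchange}. In particular, $N'$ is conjugate to $N$ under $G$. The action of $G$ on the ambient cell $W$ preserves the projection to $W'$, by the factorization in the proof of Lemma \ref{lemma: exchange}. This proves (3).

Apply Lemma \ref{lemma: exchange} to $O=N+\fh$. For $y\in Y_\beta$, the map $h\mapsto h'=(1-y)h(1+y)$ is an automorphism of $\fh$ by Lemma \ref{lemma: bimodule}. The condition that defines $O_\beta$ reads
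\[
 \pr(h') \ = \ -\pr\bigl((1-y)N(1+y)\bigr).
\]
The right hand side lies in $\pr(\fh)$ by the definition of $Y_\beta$. Hence $O_\beta\simeq Y_\beta\times\A^{\rk\fh-\rk\pr(\fh)}$. Since $G$, $G_\beta$ and $O$ are affine spaces, (1) follows.

We turn to (2). If $F$ is graded, put $\psi(p,p')=\deg p'-\deg p$ and $\psi(a,t,s)=\deg s-\deg t+c_a$. Then $\partial$ is homogeneous, so (a) holds and (E) implies (c). In (b), the two pairs have positive values with sum $\psi(\tau)$. Thus we may assume that an elimination order $\psi$ is given.

Starting from $Y_\beta$, we adjoin the variables and equations of value $\lambda$, for increasing $\lambda$. At each stage, the base is an affine scheme. It carries the submodule $V$ of $M$ given by the diagonal blocks $w_{p,p}$. By (a) and (b), the equations of value $\lambda$ have the form $L(w_\lambda)=b$, where $w_\lambda\in\pr(\fn_\lambda)$ and where $b$ and the linear map $L$ are defined over the base. From $E(\tau)$ we read off that $L$ is the restriction of $\rho\circ\partial_\lambda$ to $\pr(\fn_\lambda)$, where
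\[
 \rho(h)_{(a,t,s)} \ = \ \pr\bigl((1-w_{t,t})\,h_{(a,t,s)}\,(1+w_{s,s})\bigr).
\]
The map $\rho$ is the natural surjection $\Hom(M_s,M_t)\to\Hom(V_s,M_t/V_t)$, written in coordinates.

The elements $n\in\fn_\lambda$ with $n_{p,p'}V_{p'}\subset V_p$ for all pairs form a complement to $\pr(\fn_\lambda)$. They are annihilated by $\rho\circ\partial_\lambda$, because $V$ is a submodule of $M$. So $L$ is surjective by (c). Then $L(w_\lambda)=b$ has a solution over the base, and the scheme of all solutions is isomorphic to the vector bundle $\ker L$. The last claim of (2) follows from the Quillen--Suslin theorem.
\end{proof}

Hypothesis (E) for $M$ implies (E) for $M\oplus M$. So the following converse shows that the hypothesis cannot be weakened.

\begin{prop}\label{prop: sharp}
Order the basis of $M_p\oplus M_p$ such that the first copy precedes the second. If (1) and (3) of Theorem \ref{thm: main} hold for $M\oplus M$, then $M$ satisfies (E).
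\end{prop}

\begin{proof}
Let $\beta$ be the basis of the first copy. Then $0\in Y_\beta$. Given $h\in\fh$, put $N'=\bigl(\begin{smallmatrix}N&0\\h&N\end{smallmatrix}\bigr)$. The fibre of $C_\beta^{N'}$ over $0$ is $\{n\in\fn\mid h+\partial n=0\}$, and it has a $k$-rational point by assumption.
\end{proof}

\begin{cor}\label{cor: rigid}
Let $k$ be a field and $\Ext^1(F_\ast M,F_\ast M)=0$. Then (E) holds with $S=\emptyset$, so Theorem \ref{thm: main} applies with $Y_\beta=C_\beta^M$.
\end{cor}

\begin{proof}
By \cite{Ringel}, $\Ext^1(N,N)$ is the cokernel of the map $n\mapsto Nn-nN$ from $\bigoplus_v\Hom(N_v,N_v)$ to $\bigoplus_a\Hom(N_{s(a)},N_{t(a)})$. The block of $Nn-nN$ at a triple depends only on the blocks of $n$ at its ends. Hence $\partial$ is surjective.
\end{proof}

\subsection{Comparison with Hypothesis (H)}
\label{subsection: comparison}

The proof of \cite[Thm.\ 4.2]{L14} uses (H) through the following property, which we take as the meaning of (H). Every new triple $\tau$ has a new end $\pi(\tau)$ whose value under $\Psi$ exceeds that of all other new pairs in $E(\tau)$. This end occurs only in its linear term, the matrix $M_\alpha$ or $M_{\alpha'}$ in that term is the identity, and $\tau\mapsto\pi(\tau)$ is injective.

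Then $\psi(\pi)=\Psi(\pi)$ and $\psi(\tau)=\Psi(\pi(\tau))$ define an elimination order. Each bundle $\ker L$ in the proof of Theorem \ref{thm: main} has one of the forms
\[
 \Hom(V_{p'},M_p/V_p),\qquad \Hom(V_s,V_t/V_{s'}),\qquad \Hom(V_{t'}/V_s,M_t/V_t).
\]
These are free: a quotient of two nested submodules in echelon form has as a basis the columns with the additional pivots. So $C_\beta^{F_\ast M}\simeq Y_\beta\times\A^{d_\beta}$. For a tree extension with a basis ordered above $S$, a non-empty cell $C_\beta^M$ is the product of $C_{\beta_S}^{M_S}$ with an affine space \cite[Thm.\ 3.2]{L14}. Together with \eqref{eq: base}, this gives the product formula of \cite{L14}.

\begin{rem}
The literal wording of (H) in the arXiv version of \cite{L14} puts no condition on pairs inside $S$. It admits the following two examples of rank one, in which the product formula fails. This is why we use the property above, and why $Y_\beta$ is the right base when (R) fails.

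First, let $T$ have the fibres $\{1<2\}$ and $\{3\}$ and the arrow $3\to2$. For $S=\{1,2\}$ and $\beta=\{2,3\}$, the cell of $F_\ast M$ is a point, while that of $F_\ast M_S$ is a line. Here a new triple has no new end.

Second, let $T$ have the fibres $\{1<2<3\}$, $\{4<5\}$ and $\{6<7\}$, with $1\to4$ and $2\to5$ over one arrow and $1\to6$ and $3\to7$ over another. Let $S$ be obtained by deleting $7$, and let $\beta=\{3,5,7\}$. The cell of $F_\ast M$ is the plane $w_{6,7}=w_{1,3}=w_{4,5}w_{2,3}$, while that of $F_\ast M_S$ is the singular curve $0=w_{1,3}=w_{4,5}w_{2,3}$. Here (R) fails.
\end{rem}

\section{Push-forwards of forests}
\label{section: forests}

In this section, $T$ is a forest and $S=\emptyset$, while $Q$ is arbitrary. Let $M_r$ be the $T$-module with $k^r$ at every vertex and the identity matrix at every arrow.

\subsection{Chains}

Let $\Gamma$ be the graph whose vertices are the pairs and whose edges are the triples, attached along their ends. An edge may have one or two loose ends. A triple $(a,t,s)$ at a given pair is determined by $a$ and by which of its ends is attached there. So a walk in $\Gamma$ without backtracking projects, via either component of the pairs, to a walk in $T$ without backtracking. Hence $\Gamma$ has no cycles.

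A \emph{chain} is a path $c=(\tau_0,\pi_1,\tau_1,\dotsc,\pi_m,\tau_m)$ in $\Gamma$, with $m\geq0$, whose two outer ends are loose. Write $\pi_i=(x_i,y_i)$. The chain is \emph{directed} if, possibly after reversing it, every $\pi_i$ is the target end of $\tau_{i-1}$ and the source end of $\tau_i$. In this case, we can write $\tau_i=(a_i,x_{i+1},y_i)$ for $0\leq i\leq m$, and $T$ contains the paths
\[
 y_0\xrightarrow{a_0}y_1\to\dotsb\xrightarrow{a_{m-1}}y_m \qquad\text{and}\qquad x_1\xrightarrow{a_1}x_2\to\dotsb\xrightarrow{a_m}x_{m+1}.
\]
No arrow over $a_0$ ends in $x_1$, and no arrow over $a_m$ starts in $y_m$. Let $\omega$ be the path $a_0,\dotsc,a_m$ in $Q$. A \emph{crossing} of $c$ is a path $z_0\to\dotsb\to z_{m+1}$ in $T$ over $\omega$ with $z_0\leq y_0$ and $x_{m+1}\leq z_{m+1}$.

\subsection*{Hypothesis (Z)} Every chain is directed and has no crossing.

\medskip
The chains with $m=0$ are the triples of type 5 in \cite{L14}. They always have a crossing.

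\subsection{Results for forests}

We call $\beta\subset T_0$ \emph{successor closed} if $s(\alpha)\in\beta$ implies $t(\alpha)\in\beta$. For such $\beta$, let $P_\beta$ be the number of pairs $(p,p')$ with $p\notin\beta$ and $p'\in\beta$. Let $R_\beta$ be the number of triples $(a,t,s)$ with $t\notin\beta$ and $s\in\beta$. Let $Z_\beta$ be the number of directed chains with $x_{m+1}\notin\beta$ and $y_0\in\beta$.

\begin{thm}\label{thm: forests}
Let $k$ be a field. The following are equivalent.
\begin{enumerate}
\item Hypothesis (Z) holds.
\item For every $r\geq1$, every Schubert cell of $F_\ast M_r$ is stably affine or empty.
\item Every Schubert cell of $F_\ast M_3$ is smooth.
\end{enumerate}
If $F$ is graded, these are also equivalent to the following.
\begin{enumerate}
\item[(4)] For every $r\geq1$, every Schubert cell of $F_\ast M_r$ is an affine space or empty.
\end{enumerate}
Under (Z), the cell $C_\beta^{F_\ast M_1}$ is non-empty if and only if $\beta$ is successor closed, and then it has dimension $P_\beta-R_\beta+Z_\beta$. All stated consequences of (Z) hold over $\Z$.
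\end{thm}

Clearly, (4) implies (2), and (2) implies (3). We prove the other implications in the next two sections.

\subsection{Sufficiency of Hypothesis (Z)}
\label{subsection: sufficiency}

Assume (Z) and let $k=\Z$.

\medskip\noindent\emph{Step 1: reduction to $r=1$.}
The module $F_\ast M_r$ is the push-forward of the rank one module of the forest $T\times\{1,\dotsc,r\}$, ordered lexicographically. A triple of this forest lies over a corner or a triple of $T$. Over a corner, it has no loose end, and its ends have the form $((p,i),(p,j))$. Over a triple, its ends lie over the ends of that triple. So chains project to chains and crossings to crossings, and (Z) is inherited. A grading is inherited via $(p,i)\mapsto r\deg p+i$.

Thus let $N=F_\ast M_1$. Then $Y_\beta=\Spec k$ if $\beta$ is successor closed, and $Y_\beta=\emptyset$ otherwise. We assume the former. The coordinates on $N+\fh$ are the entries $X(\tau)$ at the triples.

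\medskip\noindent\emph{Step 2: the function of a chain.}
Write $(a,t,s)\preceq(a,t',s')$ if $t'\leq t$ and $s\leq s'$. Let $c$ be a chain and $X\in N+\fh$. For $t\geq x_{m+1}$ and $s\leq y_0$, we have
\begin{equation}\label{eq: expansion}
 X_\omega(t,s) \ = \ \sum\ \prod_{i=0}^m X(a_i,p_{i+1},p_i),
\end{equation}
summed over the sequences $s=p_0,p_1,\dotsc,p_{m+1}=t$ for which all positions $(a_i,p_{i+1},p_i)$ have non-empty range. If $u\to v$ is an arrow over $a_i$, then $p_i\leq u$ implies $p_{i+1}\leq v$, and $p_{i+1}\geq v$ implies $p_i\geq u$, since $F$ is strictly ordered. Applied to the two paths of $c$, this shows the following.
\begin{itemize}
\item[(i)] We have $p_i\leq y_i$ and $x_{i+1}\leq p_{i+1}$, that is, $(a_i,p_{i+1},p_i)\preceq\tau_i$ for all $i$.
\item[(ii)] If $(a_i,p_{i+1},p_i)=\tau_i$ for some $i$, then $p_l=y_l$ for $l\leq i$ and $p_l=x_l$ for $l>i$. In this case, $(t,s)=(x_{m+1},y_0)$ and the product equals $X(\tau_i)$.
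\end{itemize}
Put $f_c(X)=X_\omega(x_{m+1},y_0)$, and let $O\subset N+\fh$ be the zero scheme of all $f_c$. Since $c$ has no crossing, $N_\omega(t,s)=0$ for all $t\geq x_{m+1}$ and $s\leq y_0$. Hence $O$ contains all conjugates $g^{-1}Ng$.

\medskip\noindent\emph{Step 3: construction of $\gamma:O\to G$.}
Number the triples as $\tau^1,\dotsc,\tau^R$, compatibly with $\preceq$. Let $H_j\subset\fh$ be the span of the matrix units at $\tau^j,\dotsc,\tau^R$. Then $\fn H_j+H_j\fn\subset H_{j+1}$. Suppose that we have a morphism $g:O\to G$ with $X'=gXg^{-1}\in N+H_j$. We will achieve the same for $j+1$.

Assume first that $\tau^j$ is the triple with the largest number in some chain $c$. Compare \eqref{eq: expansion} for $X'$ and for $N$. By (i) and (ii), all entries $X'_\omega(t,s)$ with $t\geq x_{m+1}$ and $s\leq y_0$ vanish, except for $X'_\omega(x_{m+1},y_0)=X'(\tau^j)$. As $g$ is unitriangular, we get $X'(\tau^j)=f_c(g^{-1}X'g)=0$. So $X'\in N+H_{j+1}$.

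Otherwise, consider the subgraph of $\Gamma$ with all pairs and the edges $\tau^1,\dotsc,\tau^{j-1}$. One end of $\tau^j$ lies in a component of this subgraph without loose ends. Indeed, if each end were loose or joined to a loose end, we would be in the first case. The other end of $\tau^j$ is not in this component, since $\Gamma$ has no cycles. Let $n_j\in\fn$ be the sum of the matrix units at the pairs of the component. Then $\partial n_j\in H_j$, and its entry at $\tau^j$ is $\pm1$. Since
\[
 (1+\lambda n_j)X'(1+\lambda n_j)^{-1} \ \equiv \ X'-\lambda\,\partial n_j \pmod{H_{j+1}},
\]
the choice $\lambda=\pm X'(\tau^j)$ completes the induction. After $R$ steps, we have a morphism $\gamma$ as in Lemma \ref{lemma: exchange}.

\medskip\noindent\emph{Step 4: the equations $f_c=0$ are triangular.}
For $t\in T_0$, let $D(t)$ be the largest length of a path in $Q$ such that every $x\leq t$ is the endpoint of a lift of this path to $T$. This number is finite because $T$ is a forest, and $D$ is non-increasing along each fibre.

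Let $c$ be a chain. We claim that every $x\leq x_{m+1}$ is the endpoint of a path $x'_1\to\dotsb\to x'_{m+1}$ over $a_1,\dotsc,a_m$. If not, lift backwards from $x$ as far as possible, to a vertex $x'_j$ with $j\geq2$. We have $x_i'\leq x_i$ for $i\geq j$. The positions $(a_i,x'_{i+1},y_i)$ for $j-1\leq i\leq m$ have the arrows $x_i\to x_{i+1}$ in their ranges, and they form a directed chain. This chain has the crossing $x_{j-1}\to\dotsb\to x_{m+1}$, which contradicts (Z).

The claim gives $D(x_{m+1})>D(x_{i+1})\geq D(p_{i+1})$ for $i<m$ in \eqref{eq: expansion}. Say that $(a',t',s')$ \emph{precedes} $(a,t,s)$ if $D(t')<D(t)$, or if $a'=a$, $t'=t$ and $s'<s$. This is a strict partial order that does not depend on $c$. By (i) and (ii),
\[
 f_c \ = \ X(\tau_m)+(\text{a polynomial in coordinates that precede }\tau_m).
\]
Distinct chains have distinct final triples $\tau_m$. Otherwise, their two loose source ends would be joined by a chain, and this chain would not be directed. So any set of equations $f_c=0$ can be solved successively for the coordinates $X(\tau_m)$. By duality, the same holds for the coordinates $X(\tau_0)$.

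\medskip\noindent\emph{Step 5: $O_\beta$ is an affine space.}
The scheme $O_\beta$ is defined by the $f_c$ inside the coordinate subspace $\pr(X)=0$ of $N+\fh$. On this subspace, there are three kinds of chains.
\begin{itemize}
\item If $x_{m+1}\notin\beta$ and $y_0\in\beta$, then $f_c$ vanishes identically, since $X$ preserves $V_\beta$.
\item If $x_{m+1}\notin\beta$ and $y_0\notin\beta$, then $f_c$ involves only coordinates with row and column outside $\beta$. One of them is $X(\tau_0)$, since $\beta$ is successor closed. We solve these equations for the $X(\tau_0)$.
\item If $x_{m+1}\in\beta$, we solve for $X(\tau_m)$. This coordinate has its row in $\beta$, so it does not occur in the equations of the second kind.
\end{itemize}
Let $Z$ be the number of all chains. Then $O_\beta$ is an affine space of dimension $(R-R_\beta)-(Z-Z_\beta)$. The case $\beta=\emptyset$ gives $O\simeq\A^{R-Z}$. By Lemma \ref{lemma: exchange}, $C_\beta^N$ is stably affine of relative dimension $d=P_\beta-R_\beta+Z_\beta$.

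Finally, let $F$ be graded, and give $w_{p,p'}$ the positive weight $\deg p'-\deg p$. All equations $E(\tau)$ are homogeneous. Let $I$ be the ideal of the origin in the coordinate ring of $C_\beta^N$. By smoothness, $I/I^2$ is free of rank $d$, and homogeneous lifts of a homogeneous basis generate this ring. The resulting surjection from a polynomial ring in $d$ variables is an isomorphism for reasons of dimension. This proves (4). \qed

\subsection{Necessity of Hypothesis (Z)}

Assume that (Z) fails, and let $N=F_\ast M_3$. We construct a singular cell. Predecessors and successors refer to directed paths in $T$ of length at least $0$.

\medskip\noindent\textbf{Case I:} There is a chain that is not directed.

Then some $\pi_i$ is the source end of both adjacent triples or the target end of both. By duality, we may assume the former. The chain projects to two simple paths in $T$. The first, $\mathsf X$, consists of the $x_j$ and the row indices of $\tau_0$ and $\tau_m$. The second, $\mathsf Y$, consists of the $y_j$ and the column indices of $\tau_0$ and $\tau_m$.

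Both arrows of $\mathsf X$ at $x_i$ start in $x_i$. Split $\mathsf X$ into two paths $\mathsf X^-$ and $\mathsf X^+$ that meet in $x_i$, and let $D^\pm$ be the set of predecessors of $\mathsf X^\pm$. As $T$ is a forest, $D^\pm\cap\mathsf X=\mathsf X^\pm$. For $z\in\A^1$, let $L^-=\langle(0,1)\rangle$ and $L^+=\langle(z,1)\rangle$. Define a submodule $V'$ of $M_2$ by
\[
 V'_p=\begin{cases} 0 & \text{if }p\in D^-\cap D^+,\\ L^\pm & \text{if }p\in D^\pm-D^\mp,\\ k^2&\text{otherwise.}\end{cases}
\]
Let $V''\subset M_1$ be spanned by the successors of $\mathsf Y$, and put $V=V'\oplus V''\subset M_3$. For all $z$, the point $F_\ast V$ lies in the same cell $C$.

At this point, $w$ is block diagonal. Linearizing the equations $E(\tau)$, we see that the tangent space of $C$ is the direct sum of a part from the diagonal blocks and the kernel of the map
\[
 \bigoplus_{(p,p')}\Hom(V_{p'},k^3/V_p)\longrightarrow\bigoplus_{(a,t,s)}\Hom(V_s,k^3/V_t)
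\]
induced by $\partial$. This map splits according to the summands of $V$ and $M_3/V$. Consider the summand given by $V''$ and $M_2/V'$.

Let $(a,t,s)$ be a triple off the chain that is attached to some $\pi_j$. Then there is an arrow $x_j\to t$ not on $\mathsf X$, or an arrow $s\to y_j$ not on $\mathsf Y$. Since $T$ is a forest, we get $V'_t=k^2$ or $V''_s=0$, respectively. So such triples contribute nothing, and the pairs and triples of the chain define a direct summand.

An element in the kernel of this summand is a family $\varphi_j\in k^2/V'_{x_j}$. On each side of $\pi_i$, the loose end and the subsequent triples force $\varphi_j=0$ for $j\neq i$. The two triples at $\pi_i$ then say that $\varphi_i\in L^-\cap L^+$. So this kernel has dimension $1$ for $z=0$ and dimension $0$ otherwise. The kernel dimensions of all other summands are upper semicontinuous in $z$. Hence the dimension of the tangent space is not constant along a connected curve in $C$, and $C$ is not smooth.

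\medskip\noindent\textbf{Case II:} There is a directed chain with a crossing $z_0\to\dotsb\to z_{m+1}$.

If $x_{m+1}=z_{m+1}$, then $x_1=z_1$ would be the target of an arrow over $a_0$. Hence $x_i<z_i$ for $1\leq i\leq m+1$. Similarly, $z_0<y_0$. Let $\beta\subset T_0\times\{1,2,3\}$ consist of
\begin{itemize}
\item all $(p,1)$ such that $p$ is not a predecessor of $x_{m+1}$,
\item all $(p,2)$ such that $p\neq z_0$ is a successor of $z_0$, and
\item all $(p,3)$ such that $p$ is a successor of $y_0$.
\end{itemize}
This set is successor closed, so $0\in C_\beta^N$. The tangent space at $0$ is $\{w\in W\mid\pr(Nw-wN)=0\}$. Write $e(b,b')$ for the matrix units, and put
\[
 u=\sum_{i=1}^{m+1}e\bigl((x_i,1),(z_i,2)\bigr) \qquad\text{and}\qquad v=e\bigl((z_0,2),(y_0,3)\bigr).
\]
Since $T$ is a forest, both $\pr(Nu)$ and $\pr(uN)$ equal the sum of the matrix units at the positions $(a_i,(x_{i+1},1),(z_i,2))$ for $1\leq i\leq m$. Moreover, $\pr(Nv)=\pr(vN)=0$. Thus $u+v$ is a tangent vector.

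A submodule is preserved by $N_\omega$. So the entry of $(1-w)N_\omega(1+w)$ in row $(x_{m+1},1)\notin\beta$ and column $(y_0,3)\in\beta$ vanishes on $C_\beta^N$. This row and this column of $N_\omega$ are zero. Therefore the corresponding entry $q(w)$ of $wN_\omega w$ vanishes on $C_\beta^N$. It is a quadratic form, so it vanishes on the tangent cone at $0$. But $q(u+v)=1$, because of the crossing. Hence $C_\beta^N$ is singular at $0$. This completes the proof of Theorem \ref{thm: forests}. \qed

\subsection{Ramified modules and examples}

For $M_1$, Hypothesis (E) holds if and only if $\Gamma$ has no chain at all. Indeed, a signed sum of the entries of $\partial n$ along a chain vanishes for all $n$. If there is no chain, the elements $\partial n_j$ from Step 3 of Section \ref{subsection: sufficiency} form a basis of $\fh$.

Let $N'$ be any $Q$-module over a field, with an ordered basis. As in \cite{L15}, an arrow $s\to t$ of its coefficient quiver is \emph{extremal} if every other arrow $s'\to t'$ over the same arrow of $Q$ satisfies $s<s'$ or $t'<t$. The extremal arrows form a strictly ordered $F:T\to Q$. Their coefficients define a $T$-module $M$ of rank one with $N'\in F_\ast M+\fh$. If $T$ is a forest, we can rescale the basis such that $M=M_1$. So Theorem \ref{thm: main} yields the following result, which needs neither the polarizations nor the function $\Psi$ of \cite{L15}.

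\begin{cor}\label{cor: ramified}
Suppose that the extremal arrows of $N'$ form a forest $T$ whose graph $\Gamma$ has no chain. Then $C_\beta^{N'}$ is non-empty if and only if $\beta$ is successor closed in $T$. In this case, it is stably affine of dimension $P_\beta-R_\beta$, and it is an affine space if $F$ is graded. \qed
\end{cor}

\begin{ex}
Consider $k^3\leftarrow k^4\to k^3$, where the two maps delete the second and the third coordinate, respectively. The pair $(1,4)$ is maximal for $\Psi$ in two equations, so (H) fails. The triples with a loose end are attached to $(1,2)$, $(1,3)$ and $(2,3)$, which lie in three different components of $\Gamma$. So (E) holds.
\end{ex}

\begin{ex}
Let $Q$ be the star with two arrows $a,a'$ into its centre and two arrows $b,b'$ out of it. Let $T$ be the disjoint union of
\[
 \bullet\xrightarrow{a'}x\xrightarrow{b}\bullet \qquad\text{and}\qquad \bullet\xrightarrow{a}y\xrightarrow{b'}\bullet .
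\]
For $x<y$, there is one chain. It is directed, lies over the path $a,b$, and has no crossing. The case $y<x$ is symmetric. So (E) and (H) fail for both orders. However, (Z) holds, and all non-empty cells of all $F_\ast M_r$ are affine spaces.
\end{ex}

\section{An exceptional module without affine Schubert decomposition}
\label{section: counterexample}

Let $k$ be a field. Let $B_1,\dotsc,B_4\subset k^3$ be spanned by the three standard basis vectors and by their sum, respectively. Let $Q$ be the star with centre $c$ and four legs $y_i\leftarrow z_i\to c$, and let $M$ be the module with legs
\[
 k^3/B_i \ \longleftarrow \ k^3 \ \xrightarrow{\ \mathrm{id}\ } \ k^3=M_c \qquad (i=1,\dotsc,4),
\]
where the left map is the projection. An endomorphism of $M$ is an endomorphism of $k^3$ that preserves all $B_i$, hence a scalar. The Euler form of $M$ with itself is $9+4(9+4)-4(9+6)=1$. So $\Ext^1(M,M)=0$, and $M$ is exceptional and indecomposable.

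\begin{thm}\label{thm: counterexample}
Let $e_c=2$ and $e_{z_i}=e_{y_i}=1$. For every ordered basis of $M$, the quiver Grassmannian $\Gr_\ue(M)$ has a non-empty Schubert cell whose reduction is not stably affine. In particular, no Schubert decomposition of $\Gr_\ue(M)$ is a decomposition into affine spaces.
\end{thm}

\begin{proof}
We may assume that $k$ is algebraically closed, and we regard all cells as reduced. In terms of $\P^2$, a point of $\Gr_\ue(M)$ consists of a line $L$ and, for each $i$, a point $P_i\in L$ and a line $m_i$ through $B_i$ and $P_i$.

An ordered basis gives a flag $p\in\ell$ at $c$, a flag $p_i\in\ell_i$ at $z_i$, and a line $n_i\ni B_i$ at $y_i$. A Schubert cell is specified as follows. The line $L$ lies in one of
\[
 \Lambda_0=\{L\mid p\notin L\}\simeq\A^2,\qquad \Lambda_1=\{L\mid p\in L\neq\ell\}\simeq\A^1,\qquad \{\ell\}.
\]
On each leg, we impose a \emph{leg condition}: one of $P_i\notin\ell_i$, $P_i\in\ell_i-\{p_i\}$ and $P_i=p_i$, together with one of $m_i\neq n_i$ and $m_i=n_i$. For fixed $L$, the four legs are independent. We denote the leg condition $P_i\notin\ell_i$, $m_i\neq n_i$ by $A_i$.

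Suppose that all non-empty cells are stably affine. Then they have no non-constant invertible functions, and their Euler characteristic $\chi$ with compact support is $1$.

Suppose that a leg condition can be satisfied for a general $L\in\Lambda_j$. By choosing such conditions on the other three legs as well, we obtain a cell that dominates $\Lambda_j$. We call this \emph{imposing the condition over $\Lambda_j$}. A non-constant morphism from such a cell to a projective line omits at most one point.

\medskip\noindent\emph{Step 1: the flags on one leg.}
Impose $A_i$ over $\Lambda_0$. If $B_i\in\ell_i$, then the varying line $m_i$ omits both $\ell_i$ and $n_i$ in the pencil through $B_i$. Hence $n_i=\ell_i$.

If $B_i\notin\ell_i$, impose $P_i\in\ell_i-\{p_i\}$, $m_i\neq n_i$ over $\Lambda_0$. Then $P_i\in\ell_i$ omits $p_i$ and $n_i\cap\ell_i$, so these two points agree. Thus each leg has one of two types:
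\[
 \text{(a)}\quad n_i=\ell_i; \qquad\qquad \text{(b)}\quad B_i\notin\ell_i\text{ and }n_i\cap\ell_i=\{p_i\}.
\]
Let $I_i$ be the condition $P_i\in\ell_i-\{p_i\}$, together with $m_i=n_i$ in type (a) and $m_i\neq n_i$ in type (b). Each such $P_i$ admits exactly one $m_i$.

\medskip\noindent\emph{Step 2: comparison with the central flag.}
Suppose that $p\in\ell_i$. Under $I_i$ over $\Lambda_0$, the point $P_i$ omits $p$ and $p_i$, so $p_i=p$. Under $A_i$ over $\Lambda_1$, the line $L$ omits $\ell$ and $\ell_i$, so $\ell_i=\ell$. We call such a leg \emph{straight}.

If $p\notin\ell_i$, we call the leg \emph{skew}. Under $I_i$ over $\Lambda_1$, the line $L$ omits $\ell$ and the line through $p$ and $p_i$. Hence $\ell_i\cap\ell=\{p_i\}$ for a skew leg. If a skew leg has type (b), then moreover $p\notin n_i$. Otherwise, the condition $P_i\notin\ell_i$, $m_i=n_i$ over $\Lambda_0$ would make $P_i\in n_i$ omit the two distinct points $p$ and $p_i$. It follows that $n_i\neq\ell$, and hence $B_i\notin\ell$, for a skew leg of type (b).

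\medskip\noindent\emph{Step 3: Euler characteristics.}
For $L\in\Lambda_0$, let $f_i(L)$ and $g_i(L)$ be the Euler characteristics of the sets of all $(P_i,m_i)$ that satisfy $I_i$ and $A_i$, respectively. These families are piecewise trivial over $\Lambda_0$. So the Euler characteristic of a cell is the integral with respect to $\chi$ of the product of the functions of its legs. We write $[\,\cdot\,]$ for indicator functions.

For a straight leg, $f_i=1$. For a skew leg, $f_i=1-[p_i\in L,\ L\neq\ell_i]$. The fibre of $A_i$ is $L-\ell_i$ in type (a). In type (b), it is $L-(\ell_i\cup n_i)$, together with an affine line of choices for $m_i$ at $P_i=B_i$ if $B_i\in L$. Hence
\[
 g_i=\begin{cases} [L\neq\ell_i] & \text{in type (a)},\\ [B_i\in L]+[p_i\in L,\ L\neq\ell_i,\ L\neq n_i] & \text{in type (b)}.\end{cases}
\]

\medskip\noindent\emph{Step 4: there is no skew leg.}
For a set $J$ of skew legs, $\prod_{j\in J}f_j$ is the indicator function of a set $\Omega_J\subset\Lambda_0$. Consider the map $L\mapsto L\cap\ell$ from $\Omega_J$ to $\ell-\{p\}$. Its fibre over a point $o$ is an affine line if $o$ is none of the $p_j$. Otherwise, the fibre is a point if all $\ell_j$ with $p_j=o$ coincide, and it is empty if they do not. So $\chi(\Omega_J)$ is $1$ minus the number of empty fibres.

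Let $J$ be the set of all skew legs. The cell with the conditions $I_1,\dotsc,I_4$ over $\Lambda_0$ is non-empty, so $\chi(\Omega_J)=1$. Thus $p_i=p_j$ implies $\ell_i=\ell_j$ for skew legs.

Suppose that $i\in J$, and put $\Omega=\Omega_{J-\{i\}}$. Then $\chi(\Omega)=1$ and $\ell_i\in\Omega$. The cell over $\Lambda_0$ with the conditions $A_i$ and $I_j$ for $j\neq i$ is non-empty, and its Euler characteristic is $\int_\Omega g_i\,d\chi$. In type (a), this is $\chi(\Omega-\{\ell_i\})=0$. In type (b), the line $n_i$ contains both $B_i$ and $p_i$, so the integral equals
\[
 \chi\{L\in\Omega\mid B_i\in L,\ L\neq n_i\} \ + \ \chi\{L\in\Omega\mid p_i\in L,\ L\neq\ell_i\}.
\]
Since $B_i\notin\ell$, the first set is cofinite in the pencil through $B_i$. It omits $n_i$ and the line through $p$, which are distinct. So its Euler characteristic is at most $0$. The second set is empty if $p_j=p_i$ for another skew leg $j$, and it is isomorphic to $\G_m$ otherwise. In both types, the cell has $\chi\leq0$, which is a contradiction.

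\medskip\noindent\emph{Step 5: conclusion.}
Now all legs are straight. If $B_i\notin\ell$, then the leg has type (b). The condition $A_i$ can then be satisfied for every $L\in\Lambda_0$, and its function is $g_i=[B_i\in L]$.

If $B_i\in\ell-\{p\}$, then $n_i=\ell$. The condition $P_i\in\ell-\{p\}$, $m_i\neq n_i$ forces $P_i=B_i$. Its fibre is an affine line if $B_i\in L$ and empty otherwise, so its function is again $[B_i\in L]$.

At most two of the $B_i$ lie on $\ell$. So we can choose three of them that differ from $p$ and of which at most one lies on $\ell$. Impose the conditions just described on these three legs, and $I_j$ on the fourth. The resulting cell over $\Lambda_0$ is non-empty, since at most one leg restricts $L$. Its Euler characteristic is $0$, since no line contains three of the $B_i$. This contradiction proves the theorem.
\end{proof}

\section{Consequences for the cohomology}
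\label{section: cohomology}

Stably affine cells determine the cohomology groups in the same way as affine spaces do. No smoothness of the quiver Grassmannian is needed.

\begin{cor}
Let $k=\C$. Let $N=F_\ast M_1$ for a forest that satisfies (Z), or let $N$ be a module as in Corollary \ref{cor: ramified}. Then $H^\ast(\Gr_\ue(N),\Z)$ is free and concentrated in even degrees, and
\[
 \sum_{i\geq0}\rk H^{2i}(\Gr_\ue(N),\Z)\,q^i \ = \ \sum_\beta q^{P_\beta-R_\beta+Z_\beta},
\]
where $\beta$ runs through the successor closed subsets of $T_0$ with $e_v$ elements over each $v\in Q_0$.
\end{cor}

\begin{proof}
By the K\"unneth formula, the compactly supported cohomology of a stably affine variety of dimension $d$ is $\Z$, placed in degree $2d$. The Schubert cells of the ambient product of Grassmannians can be ordered such that all initial unions are closed, so the same holds for the cells of $\Gr_\ue(N)$. All connecting maps in the resulting long exact sequences vanish by parity.
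\end{proof}

\end{document}
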